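\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NNN}{\mathcal{N}}

\begin{document}

\title[Embeddings of $\C$ into Algebraic Groups: A Short Proof]
{A Short Proof of the Uniqueness of Embeddings of the Affine Line into Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller and van Santen showed that, with three families of possible exceptions,
the affine line has at most one embedding into a connected affine algebraic
group, up to automorphisms of the underlying variety. We give a short proof.
The Euclidean algorithm joins any two embeddings by a chain of elementary
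steps. After the whole chain is multiplied by one suitable unipotent
one-parameter subgroup, every step is induced by an automorphism.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\C$ of complex numbers. Algebraic groups are affine
and embeddings are closed. Two morphisms $f,g\colon\C\to Y$ into a variety $Y$
are called \emph{equivalent}, written $f\sim g$, if $g=\varphi\circ f$ for some
automorphism $\varphi$ of $Y$. Automorphisms are always automorphisms of
varieties, also when $Y$ is a group. Our purpose is to give a short proof of the
following theorem of Feller and van Santen \cite[Theorem~1.1]{FvS}.

\begin{theorem}\label{thm.main}
Let $G$ be a connected algebraic group. Suppose that there is no $k\geq0$ for
which $G$ is isomorphic, as a variety, to
\[
\C^3\times(\C^*)^k,\qquad \SL_2\times(\C^*)^k\qquad\text{or}\qquad
\PSL_2\times(\C^*)^k .
\]
Then all embeddings $\C\to G$ are equivalent.
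\end{theorem}

We briefly recall the history. For $G=\C^2$ this is the Abhyankar--Moh--Suzuki
Theorem \cite{AM,Su}. For $G=\C^n$ with $n\geq4$ it is due to Craighero and
Jelonek \cite{Cr,Je}; see \cite{Ka91,Sr} for embeddings of other varieties into
$\C^n$. The groups $\SL_n$ with $n\geq3$ were treated in \cite{Sta}, and later
by Kaliman \cite{Ka20}, who also allows affine spaces of higher dimension as the
source. Kaliman and Udumyan \cite{KU} extended Theorem~\ref{thm.main} to
infinitesimal neighbourhoods of lines, for groups of dimension at least four
without non-trivial characters.

The only proof for arbitrary groups that we know of is the one in \cite{FvS}. It
reduces first to semisimple and then to simple groups. In a simple group, the
line is moved into the preimage of a Schubert curve, from there into a parabolic
subgroup, and finally onto a unipotent subgroup. This requires flexibility,
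dimension estimates for unipotent conjugacy classes, the geometry of Schubert
varieties, triviality of principal bundles over $\C$, results on
$\C^+$-surfaces, and separate computations in rank two.

The proof below needs neither these reductions nor these ingredients. It uses
only textbook facts, which are stated in Section~\ref{sec.notation} and
Appendix~\ref{app.factor}, with one exception. For $G\cong\C^2\times(\C^*)^k$
the assertion amounts to the Abhyankar--Moh--Suzuki Theorem, which we quote, as
is done in \cite{FvS}. It is used for no other group.

\subsection{Tools for the proof of Theorem~\ref{thm.main}}

The morphisms $\C\to G$ form a group under pointwise multiplication. Let
$\NNN_G$ be the cone of nilpotent elements in the Lie algebra of $G$. For
$N\in\NNN_G$ and $p\in\C[t]$, we denote the morphism $t\mapsto\exp(p(t)N)$ by
$e^{pN}$ and call it \emph{elementary}. Let $U_N=\exp(\C N)$. There are three
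tools.

\begin{quote}
\textbf{Shearing} (Lemma~\ref{lem.shear}).
If $f\colon\C\to G$ is injective and immersive after projection to $G/U_M$, then
$f\sim fe^{pM}$ for all $p$. The same holds with left and right interchanged.
\end{quote}

\begin{quote}
\textbf{Twisting} (Lemma~\ref{lem.twist}).
Let $h\colon\C\to G$ be \emph{any} morphism and let $M\in\NNN_G$. For all
$N\in\NNN_G$ outside a set of dimension at most three, $e^{tN}h$ is injective
and immersive after projection to $G/U_M$.
\end{quote}

\begin{quote}
\textbf{Factorization} (Lemma~\ref{lem.factor}).
Every morphism $\C\to G$ is a product of elementary morphisms and a constant.
\end{quote}

Shearing is the standard device of the subject \cite{Je,Ka91,Sr}, and our
version is essentially a special case of \cite[Proposition~5.1]{FvS}. Twisting
is a group analogue of the familiar general position argument, going back to
Whitney, in which one adds a generic linear map to a given map. Factorization is
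classical; see \cite[\S8]{Ste}. Factorization into elementary matrices also
plays a role in \cite{KU}, where it is applied to automorphisms of the normal
bundle of a fixed curve. We prove all three tools.

\subsection{Outline of the proof of Theorem~\ref{thm.main}}

Let $f,g\colon\C\to G$ be embeddings and suppose that $\dim\NNN_G\geq4$.
Factorization gives a chain $f=h_0,h_1,\dots,h_m$ in which each term is the
previous one multiplied \emph{on the right} by an elementary morphism, and $h_m$
is a translate of $g$. The intermediate terms need not be embeddings, in which
case no automorphism of $G$ can bring them into general position.

The new step is to multiply the entire chain \emph{on the left} by $e^{tN}$.
This does not change the elementary factors on the right, but for a suitable $N$
it turns each step into a shear. At the two ends of the chain we do have
embeddings, and there multiplication by $e^{tN}$ is itself a shear, by an
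observation of Winkelmann. Hence
\[
f\sim e^{tN}h_0\sim e^{tN}h_1\sim\dots\sim e^{tN}h_m\sim e^{tN}g\sim g .
\]
This is carried out in Sections~\ref{sec.shear}--\ref{sec.large}. If
$\dim\NNN_G\leq3$, then up to a torus factor $G$ is one of eight varieties. Only
$\C\times\SL_2$ and $\C\times\PSL_2$ require a further argument, and a variant
of the twist settles both in Section~\ref{sec.small}. The factorization lemma is
proved in Appendix~\ref{app.factor}.

\section{Notation and generalities on algebraic groups}\label{sec.notation}

Throughout, $G\subseteq\GL_n$ is a connected algebraic group. We regard its
elements, and those of its Lie algebra $\mathfrak g$, as matrices. For a
morphism $f\colon\C\to G$, we write $f'$ for the entrywise derivative and
$f^{-1}$ for the pointwise inverse. The dimension of a subset of a variety means
the dimension of its closure.

\subsection{Embeddings of the line}\label{sub.line}
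A non-constant morphism $\gamma$ from $\C$ to an affine variety $Y$ is finite.
Therefore $\gamma$ is an embedding if and only if it is injective and immersive
\cite[Theorem~14.9]{Ha}. In this case every polynomial in $\C[t]$ has the form
$q\circ\gamma$ with $q$ a regular function on $Y$.

\subsection{One-parameter unipotent subgroups}\label{sub.unip}
For $N\in\NNN_G$, the map $r\mapsto e^{rN}$ is a morphism $\C\to G$. Its image
$U_N$ is a closed unipotent subgroup with Lie algebra $\C N$. For an arbitrary
$n\times n$ matrix $x$ we put
\[
\log x=\sum_{i=1}^{n-1}\frac{(-1)^{i+1}}{i}(x-1)^i .
\]
This is a polynomial map, and $\log e^N=N$ for every nilpotent matrix $N$.

By Chevalley's Theorem \cite[\S11.2]{Hu75}, for every closed subgroup
$H\subseteq G$ there is a line in a finite-dimensional representation $V$ of $G$
whose stabilizers in $G$ and $\mathfrak g$ are $H$ and its Lie algebra. A
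unipotent group acts trivially on any line that it stabilizes. So for each
$N\in\NNN_G$ there are $V$ and $v\in V$ with
\begin{equation}\label{eq.chevalley}
\{x\in G\mid x\cdot v=v\}=U_N,\qquad
\{X\in\mathfrak g\mid X\cdot v=0\}=\C N .
\end{equation}

\subsection{The dimension of the nilpotent cone}
We fix a Levi decomposition $G=R_u\rtimes L$, where $R_u$ is the unipotent
radical and $L$ is connected and reductive \cite[Chapter~6]{OV}. As a variety,
$R_u$ is an affine space. Let $T$ be a maximal torus of $L$ and let $\Phi$ be
the set of roots. The unipotent elements of $L$ form a variety of dimension
$\dim L-\dim T=|\Phi|$; see \cite[\S4.2]{Hu95}. Its preimage in $G$ is the
variety of unipotent elements of $G$, which the exponential identifies with
$\NNN_G$. Thus
\begin{equation}\label{eq.dim}
\dim\NNN_G=\dim R_u+|\Phi| .
\end{equation}

\section{Construction of automorphisms}\label{sec.shear}

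For $N\in\NNN_G$ we consider two conditions on a morphism $f\colon\C\to G$. In
both, $s$ and $t$ range over all pairs of distinct complex numbers.
\begin{align}
f(t)&\notin f(s)\,U_N\quad\text{and}\quad f'(t)\notin\C\,f(t)N; \tag{$R_N$}\\
f(t)&\notin U_N\,f(s)\quad\text{and}\quad f'(t)\notin\C\,Nf(t). \tag{$L_N$}
\end{align}
They express that $f$ is injective and immersive after projection to $G/U_N$ and
to $U_N\backslash G$, respectively.

\begin{lemma}[Shearing]\label{lem.shear}
Let $f\colon\C\to G$ be a morphism, $N\in\NNN_G$ and $p\in\C[t]$.
\begin{enumerate}[$i)$]
\item If $f$ satisfies $(R_N)$, then $f\sim fe^{pN}$.
\item If $f$ satisfies $(L_N)$, then $f\sim e^{pN}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ Take $v\in V$ as in \eqref{eq.chevalley} and put $\gamma(t)=f(t)\cdot v$.
Then
\[
\gamma'(t)=f(t)\cdot\bigl((f(t)^{-1}f'(t))\cdot v\bigr),
\]
so $(R_N)$ says that $\gamma\colon\C\to V$ is injective and immersive. By
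Subsection~\ref{sub.line}, there is a polynomial $q$ on $V$ with
$q\circ\gamma=p$. Since $U_N$ fixes $v$, the morphism
\[
\varphi\colon G\to G,\qquad x\mapsto x\,e^{q(x\cdot v)N}
\]
has the inverse $x\mapsto x\,e^{-q(x\cdot v)N}$. It satisfies
$\varphi\circ f=fe^{pN}$.

$ii)$ As $(f^{-1})'=-f^{-1}f'f^{-1}$, the morphism $f^{-1}$ satisfies $(R_N)$.
Inversion is an automorphism of the variety $G$, so $i)$ gives
\[
f\sim f^{-1}\sim f^{-1}e^{-pN}\sim e^{pN}f .\qedhere
\]
\end{proof}

\section{Generic projection results}\label{sec.generic}

Both results of this section are proved by solving for $N$. The first one is
Winkelmann's observation; compare \cite[Lemma~7.1]{FvS}.

\begin{lemma}\label{lem.winkelmann}
Let $f\colon\C\to G$ be an embedding. Then $f$ satisfies $(L_N)$ for all
$N\in\NNN_G$ outside a set of dimension at most three.
\end{lemma}

\begin{proof}
If $(L_N)$ fails, then $f(t)=e^{rN}f(s)$ for some $r$ and $s\neq t$, or
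$f'(t)=rNf(t)$ for some $r$ and $t$. In both cases $r\neq0$, because $f$ is an
embedding. Hence
\[
N=\frac1r\log\bigl(f(t)f(s)^{-1}\bigr)\qquad\text{or}\qquad
N=\frac1r f'(t)f(t)^{-1}.
\]
The right-hand sides are morphisms on open subsets of $\C^3$ and $\C^2$, so
their images have dimension at most three.
\end{proof}

\begin{lemma}[Twisting]\label{lem.twist}
Let $h\colon\C\to G$ be any morphism and let $M\in\NNN_G$. Then $e^{tN}h$
satisfies $(R_M)$ for all $N\in\NNN_G$ outside a set of dimension at most three.
\end{lemma}

\begin{proof}
The derivative of $e^{tN}h$ is $e^{tN}(Nh+h')$. So if $(R_M)$ fails, then
\[
e^{tN}h(t)=e^{sN}h(s)e^{rM}\qquad\text{or}\qquad Nh(t)+h'(t)=r\,h(t)M
\]
for some $r,s,t\in\C$ with $s\neq t$. Hence
\[
N=\frac{\log\bigl(h(s)e^{rM}h(t)^{-1}\bigr)}{t-s}\qquad\text{or}\qquad
N=\bigl(r\,h(t)M-h'(t)\bigr)h(t)^{-1}.
\]
Again the right-hand sides are morphisms on open subsets of $\C^3$ and $\C^2$.
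\end{proof}

\section{Embeddings into groups with many unipotent elements}\label{sec.large}

By \eqref{eq.dim}, the next proposition covers all semisimple groups of rank at
least two, as well as $\C^n$ for $n\geq4$.

\begin{proposition}\label{prop.large}
If $\dim\NNN_G\geq4$, then any two embeddings $f,g\colon\C\to G$ are equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.factor}, applied to $f^{-1}g$, we can write
\[
g=f\,e^{p_1M_1}\cdots e^{p_mM_m}\,c
\]
with $p_j\in\C[t]$, $M_j\in\NNN_G$ and $c\in G$. Put $h_0=f$ and
$h_j=h_{j-1}e^{p_jM_j}$, so that $g=h_mc$. Finitely many sets of dimension at
most three cannot cover $\NNN_G$. By Lemmas~\ref{lem.winkelmann}
and~\ref{lem.twist}, there is therefore an $N\in\NNN_G$ such that
\begin{itemize}
\item $f$ and $g$ satisfy $(L_N)$, and
\item $e^{tN}h_{j-1}$ satisfies $(R_{M_j})$ for $j=1,\dots,m$.
\end{itemize}
Lemma~\ref{lem.shear}\,$ii)$ gives $f\sim e^{tN}h_0$ and $g\sim e^{tN}h_mc$.
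Lemma~\ref{lem.shear}\,$i)$ gives
\[
e^{tN}h_{j-1}\sim e^{tN}h_{j-1}e^{p_jM_j}=e^{tN}h_j\qquad(j=1,\dots,m).
\]
Finally, $e^{tN}h_m\sim e^{tN}h_mc$ by a right translation. Thus $f\sim g$.
\end{proof}

\section{Embeddings into groups with few unipotent elements}\label{sec.small}

The following statement is contained in \cite[Proposition~8.5]{FvS}. As in that
proof, we first make the projection to the semisimple factor an embedding. Here
this is achieved by a twist.

\begin{proposition}\label{prop.small}
Let $S$ be $\SL_2$ or $\PSL_2$. Then every embedding
$f=(z,h)\colon\C\to\C\times S$ is equivalent to $t\mapsto(t,1)$.
\end{proposition}

\begin{proof}
For all morphisms $b\colon\C\to S$ and $q\colon S\to\C$ we have the
automorphisms
\[
\varphi_b(w,x)=(w,b(w)x),\qquad\psi_q(w,x)=(w+q(x),x)
\]
of $\C\times S$. It suffices to arrange that $h$ is an embedding. Indeed, there
is then a $q$ with $q(h(t))=t-z(t)$, and $\varphi_{h^{-1}}\circ\psi_q$ sends
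$f(t)$ to $(t,1)$.

If $z$ is constant, then $h$ is already an embedding. Otherwise, choose
$s_0,t_0$ with $z(s_0)\neq z(t_0)$, and a polynomial $\ell$ with
$\ell(z(s_0))=1$ and $\ell(z(t_0))=0$. Choose $c\in S$ such that
$c\,h(s_0)h(t_0)^{-1}$ is not unipotent. Since $S$ is generated by unipotent
elements, $c=e^{M_1}\cdots e^{M_m}$ with $M_i\in\NNN_S$. After replacing $f$ by
$\varphi_b\circ f$ with $b=e^{\ell M_1}\cdots e^{\ell M_m}$, the closed set
\[
D=\{(s,t)\in\C^2\mid h(s)h(t)^{-1}\text{ is unipotent}\}
\]
does not contain $(s_0,t_0)$. So $\dim D\leq1$.

For $N\in\NNN_S$, the automorphism $\varphi_b$ with $b(w)=e^{wN}$ turns $f$ into
$(z,e^{zN}h)$. Suppose that $e^{zN}h$ takes the same value at two points
$s\neq t$. Then $h(s)h(t)^{-1}=e^{(z(t)-z(s))N}$. Thus $(s,t)\in D$, and
$z(s)\neq z(t)$ because $f$ is injective. Hence
\begin{equation}\label{eq.bad1}
N=\frac{\log\bigl(h(s)h(t)^{-1}\bigr)}{z(t)-z(s)}\qquad\text{with }(s,t)\in D .
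\end{equation}
Suppose that the derivative of $e^{zN}h$ vanishes at $t$. Then
$z'(t)Nh(t)+h'(t)=0$, and $z'(t)\neq0$ because $f$ is immersive. Hence
\begin{equation}\label{eq.bad2}
N=-\frac{h'(t)h(t)^{-1}}{z'(t)} .
\end{equation}
The matrices \eqref{eq.bad1} and \eqref{eq.bad2} form a set of dimension at most
one, whereas $\dim\NNN_S=2$. So $e^{zN}h$ is an embedding for some $N\in\NNN_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.large} and \eqref{eq.dim}, we may assume that
$\dim R_u+|\Phi|\leq3$. As $|\Phi|$ is even, there are two cases.

If $|\Phi|=0$, then $L=T$ and $\dim R_u\leq3$.

If $|\Phi|=2$, then $\dim R_u\leq1$, the derived group $S$ of $L$ is $\SL_2$ or
$\PSL_2$, and $L=ST$. The image $T_S\subseteq T$ of a coroot is a maximal torus
of $S$. It is its own centralizer in $S$, so $T\cap S=T_S$. Choosing a subtorus
$T'$ with $T=T_S\times T'$, we get $L=S\rtimes T'$.

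In both cases $G\cong Z\times(\C^*)^k$ as a variety, where $Z$ is one of
\[
\text{a point},\quad\C,\quad\C^2,\quad\C\times\SL_2,\quad\C\times\PSL_2,
\quad\C^3,\quad\SL_2,\quad\PSL_2 .
\]
The last three are excluded by hypothesis. Every morphism $\C\to(\C^*)^k$ is
constant, so after a translation in the second factor any embedding of $\C$ has
its image in $Z\times\{1\}$. Automorphisms of $Z$ extend to $Z\times(\C^*)^k$.
It therefore suffices to show that all embeddings $\C\to Z$ are equivalent.

There are no embeddings into a point, and embeddings $\C\to\C$ are
automorphisms. The Abhyankar--Moh--Suzuki Theorem \cite{AM,Su} states that every
embedding $\C\to\C^2$ is equivalent to $t\mapsto(t,0)$. The two remaining cases
are Proposition~\ref{prop.small}.
\end{proof}

\appendix

\section{Factorization of morphisms from the affine line}\label{app.factor}

For $G=\SL_n$, the next lemma is row reduction over the Euclidean ring $\C[t]$.
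For simply connected Chevalley groups it is proved in \cite[\S8]{Ste}. We follow
the idea of that proof, which applies to every connected group.

\begin{lemma}[Factorization]\label{lem.factor}
Every morphism $\C\to G$ has the form $e^{p_1M_1}\cdots e^{p_mM_m}\,c$ with
$m\geq0$, $p_j\in\C[t]$, $M_j\in\NNN_G$ and $c\in G$.
\end{lemma}

Let $K=\C(t)$. For an algebraic group $H$, the group $H(K)$ consists of the
rational maps from $\C$ to $H$. Choose a Borel subgroup $B_L\supseteq T$ of $L$.
For each simple root $\alpha$ there is a homomorphism
$\iota_\alpha\colon\SL_2\to L$ that maps the diagonal matrices into $T$, and the
upper and lower unitriangular matrices isomorphically onto the root subgroups of
$\alpha$ and $-\alpha$ \cite[II.1.3]{Ja}. We use two standard consequences of
the Bruhat decomposition of the split group $L$ over $K$; see
\cite[Theorem~21.15]{Bo}.
\begin{itemize}
\item The set $\iota_\alpha(\SL_2(K))\,B_L(K)$ is a subgroup of $L(K)$. It is
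the parabolic subgroup $B_L(K)\cup B_L(K)s_\alpha B_L(K)$ attached to the simple
reflection $s_\alpha$.
\item These subgroups, together with $B_L(K)$, generate $L(K)$.
\end{itemize}
Put $B=R_u\rtimes B_L$. Since $R_u$ is normal in $G$, it follows that the sets
$P_\alpha=\iota_\alpha(\SL_2(K))\,B(K)$ are subgroups which, together with
$B(K)$, generate $G(K)$.

\begin{proof}[Proof of Lemma~\ref{lem.factor}]
Since $c\,e^{pM}=e^{p\,cMc^{-1}}c$, the morphisms of the stated form make up a
subgroup $\Gamma$ of $G(K)$.

First, $\Gamma$ contains every morphism $\C\to B$. Indeed, $B=W\rtimes T$ with
$W$ unipotent, and morphisms $\C\to T$ are constant. A non-trivial unipotent
group $W$ has a closed normal subgroup $W'$ of codimension one, and
$W=W'\rtimes U_M$ for any $M$ in the Lie algebra of $W$ but not in that of $W'$.
By induction on $\dim W$, every morphism $\C\to W$ is a product of elementary
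morphisms.

Second, we claim that $G(K)=\Gamma\,B(K)$. Let $x\in\SL_2(K)$. Its first column
is a $K$-multiple of a vector with entries in $\C[t]$. The Euclidean algorithm,
applied to these two entries, yields a product $y$ of upper and lower
unitriangular matrices over $\C[t]$ such that $y^{-1}x$ is upper triangular.
Then $\iota_\alpha(y)\in\Gamma$ and $\iota_\alpha(y^{-1}x)\in B(K)$. This shows
that $P_\alpha\subseteq\Gamma\,B(K)$, and therefore
\[
\Gamma\,B(K)\,P_\alpha=\Gamma\,P_\alpha\subseteq\Gamma\,B(K).
\]
So $\Gamma\,B(K)$ is stable under right multiplication by $B(K)$ and by all
$P_\alpha$. These subgroups generate $G(K)$, which proves the claim.

Now let $h\colon\C\to G$ be a morphism, and write $h=\gamma b$ with
$\gamma\in\Gamma$ and $b\in B(K)$. Then $b=\gamma^{-1}h$ is a morphism $\C\to G$,
and it takes values in $B$ because $B$ is closed. Hence $b\in\Gamma$ by the
first step, and so $h\in\Gamma$.
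\end{proof}

\end{document}
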